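\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pv}{\mathtt{v}}
\newcommand{\pu}{\mathtt{u}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title[Simplicity of singular Gelfand-Zeitlin modules]
{A short proof of the basis and simplicity theorems for singular
Gelfand-Zeitlin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Early, Mazorchuk and Vishnyakova constructed modules of arbitrary
singularity over orthogonal Gelfand-Zeitlin algebras, found their bases
and showed that they are generically simple. We prove these results
without computing the action of the generators in the basis. The module
structure comes from a dimension count and Cramer's rule. For simplicity,
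two congruences of Yangian type show that every non-zero subquotient
contains a certain character, which has multiplicity one in the whole
module. We also check that the genericity condition is necessary.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The ground field is $\C$ throughout. The Gelfand-Zeitlin formulae realize
$U(\mathfrak{gl}_n)$ by difference operators in variables which are
arranged in rows of lengths $1,2,\dots,n$. Allowing rows of any lengths,
one obtains the {\em orthogonal Gelfand-Zeitlin algebras} of \cite{Ma}.
Such an algebra $U$ contains the algebra $\Gamma$ of polynomials symmetric
in each row, and one studies the $U$-modules which are locally finite over
$\Gamma$, see \cite{DFO}. If two entries in one row of a character differ
by an integer, the formulae acquire poles. Modules with such
{\em singular} characters were constructed for $\mathfrak{gl}_n$ in
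\cite{FGR,Za,Vi,RZ}, among other papers.

For any $U$, Early, Mazorchuk and Vishnyakova attach to a suitably
normalized point $\pv$, of arbitrary singularity, a space $M_{\pv}$ of
functionals on $\Gamma$. Their main result has two parts. The space
$M_{\pv}$ is a $U$-module with an explicit basis
\cite[Theorem~10]{EMV}. If no two entries in adjacent rows of $\pv$ differ
by an integer, then $M_{\pv}$ is simple and is the canonical module
$L_{\pv}$ \cite[Theorem~11]{EMV}.

The proof in \cite{EMV} rewrites the generators of $U$ in terms of divided
differences, describes weight spaces using Soergel's Endomorphismensatz,
and follows the basis vectors of top degree through two reduction
procedures. The result was extended to standard Galois orders of type $A$
in \cite[Theorems~8.3 and~8.5]{FGRZ1}, where the action is computed by
means of Postnikov-Stanley operators, see also \cite{FGRZ2}. A
generalization based on sheaves of invariant functions and coinvariant
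algebras is given in \cite{MV}. The papers \cite{KTWWY,We,SW} classify
simple Gelfand-Zeitlin modules by passing to KLRW algebras.

In the present paper we give a direct proof of both theorems of
\cite{EMV}, under their original hypotheses. It needs no formulae for the
action in the basis, and no information on the weight spaces other than
their dimensions. Besides undergraduate algebra, it uses only two
classical identities for divided differences, stated in \eqref{eqdd}.

The paper is arranged as follows. Section~\ref{s2} fixes notation. In
Section~\ref{s3} we show that, under the condition on adjacent rows, an
eigenvector of $\Gamma$ in an {\em arbitrary} $U$-module can be moved to
any integral shift of its weight. The operators which do this are not new.
For $\mathfrak{gl}_n$ they are, up to normalization, Drinfeld's generators
of the Yangian. Our two congruences correspond to
\cite[(1.6) and Proposition~1.4]{NT}, and Nazarov and Tarasov use these
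relations in the same way in finite dimensional modules. For realizations
of such generators by difference operators, see \cite{GKLO}. What we add
is the observation that this argument ignores singularities and applies to
quotients of $M_{\pv}$ as well as to submodules. Since the weight $\pv$
has multiplicity one in $M_{\pv}$, simplicity follows at once, see
Theorem~\ref{thmsimple}.

The module $M_{\pv}$ is constructed in Section~\ref{s4}. We reverse the
order of the argument in \cite{EMV}: linear independence is proved first,
using Schubert polynomials \cite{BGG,De}, and stability under $U$ is
deduced from it by counting dimensions, see Theorem~\ref{thmbasis}. The
idea of considering all difference operators which preserve regularity is
taken from \cite{Vi,Ha}, and that of specializing a lattice in the generic
module from \cite{Za,RZ}. Subsection~\ref{s4.5}, which is not needed for
the two theorems, contains the converse of Theorem~\ref{thmsimple}.

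\section{Orthogonal Gelfand-Zeitlin algebras}\label{s2}

\subsection{Setup}\label{s2.1}

Fix positive integers $\lambda_1,\dots,\lambda_k$. Let $I$ be the union of
the {\em rows} $I^{(i)}=\{(i,1),\dots,(i,\lambda_i)\}$, $1\le i\le k$, and
put $\underline{I}=I\setminus I^{(k)}$. Let $R=\C[x_a:a\in I]$ be the ring
of polynomial functions on $\C^I$ and $\Omega$ its field of fractions. The
groups
\[
G=S_{\lambda_1}\times\dots\times S_{\lambda_k}\quad\supset\quad
\underline{G}=S_{\lambda_1}\times\dots\times S_{\lambda_{k-1}}
\]
act on $\C^I$ and on $\Omega$ by permutations within the rows. Put
$\Gamma=R^G$.

Let $\Lambda\subset\C^I$ be the lattice spanned by the standard basis
vectors $e_a$, $a\in\underline{I}$. For $z\in\Lambda$, define the
automorphism $\varphi^z$ of $\Omega$ by $\varphi^z(f)(x)=f(x+z)$, and put
$\varphi_a=\varphi^{e_a}$. We have $g\varphi^z=\varphi^{gz}g$ for
$g\in G$. The difference operators
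\[
\mathcal{S}=\bigoplus_{z\in\Lambda}\Omega\,\varphi^z
\]
form a subalgebra of $\mathrm{End}_{\C}(\Omega)$. The sum is direct
because distinct field automorphisms are linearly independent.

\subsection{Definition}\label{s2.2}

Let $t$ be a central variable. Put $P_0(t)=1$ and
$P_i(t)=\prod_{a\in I^{(i)}}(t-x_a)$. The coefficients of these
polynomials generate $\Gamma$. The {\em orthogonal Gelfand-Zeitlin
algebra} $U$ is the subalgebra of $\mathcal{S}$ generated by $\Gamma$ and
\[
E_i^{\pm}=\sum_{a\in I^{(i)}}\frac{P_{i\pm1}(x_a)}{P_i'(x_a)}\,
\varphi_a^{\pm1},\qquad 1\le i<k,
\]
where $P_i'=dP_i/dt$. In \cite{EMV}, the operators $E_i^+$ and $E_i^-$ are
called $E_i$ and $F_i$.

\subsection{Gelfand-Zeitlin modules}\label{s2.3}

Modules are right modules. For $\pu\in\C^I$, let $\ev_{\pu}$ denote
evaluation at $\pu$ and $\chi_{\pu}$ its restriction to $\Gamma$. Two
points give the same character of $\Gamma$ exactly when they are
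$G$-conjugate. For a $U$-module $N$, let $N(\pu)$ be the space of vectors
killed by a power of $\ker\chi_{\pu}$. One calls $N$ a
{\em Gelfand-Zeitlin module} if it is the sum of these {\em weight
spaces}. An {\em eigenvector of weight} $\pu$ is a non-zero $n\in N$ such
that $nf=f(\pu)n$ for all $f\in\Gamma$.

\subsection{Action on invariant polynomials}\label{s2.4}

We recall \cite[Proposition~1]{EMV} together with its proof.

\begin{lemma}\label{leminv}
Every element of $U$ maps $\Gamma$ to $\Gamma$.
\end{lemma}

\begin{proof}
For $f\in\Gamma$, the function $h=E_i^{\pm}(f)$ is $G$-invariant, since
$G$ permutes its summands. Let $V$ be the Vandermonde determinant of the
$i$-th row. Then $Vh$ is a polynomial which is alternating in this row.
Hence it is divisible by $V$, and $h\in R$.
\end{proof}

Thus $\Gamma^*=\mathrm{Hom}_{\C}(\Gamma,\C)$ is a right $U$-module under
composition.

\section{Two congruences in $U$ and their consequences}\label{s3}

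\subsection{The congruences}\label{s3.1}

Fix $i$ with $1\le i<k$ and put
\[
B^{\pm}(t)=\pm\big(P_i(t)E_i^{\pm}-E_i^{\pm}P_i(t)\big)\in U[t].
\]
For $a\in I^{(i)}$, we have
$P_i(t)-\varphi_a^{\pm1}(P_i(t))=\pm P_i(t)/(t-x_a)$. Therefore
$B^{\pm}(t)$ is a Lagrange interpolation polynomial:
\begin{equation}\label{eqB}
B^{\pm}(t)=\sum_{a\in I^{(i)}}\frac{P_i(t)}{(t-x_a)P_i'(x_a)}\,
P_{i\pm1}(x_a)\,\varphi_a^{\pm1}.
\end{equation}

\begin{lemma}\label{lemcong}
Let $s\in\C$. Modulo the right ideal $P_i(t)U[t]$ of $U[t]$, we have
\begin{align}
(s-t)B^{\pm}(t)P_i(s)&\equiv(s-t\mp1)P_i(s)B^{\pm}(t),\label{eqc1}\\
B^{\pm}(t)B^{\mp}(t\pm1)&\equiv P_{i\pm1}(t)P_{i\mp1}(t\pm1).\label{eqc2}
\end{align}
\end{lemma}

\begin{proof}
For $a\in I^{(i)}$, write $\equiv_a$ for congruence modulo
$(t-x_a)\mathcal{S}[t]$. Such a congruence may be multiplied by
$\Omega[t]$ on the left and by $\mathcal{S}[t]$ on the right. We first
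prove \eqref{eqc1} and \eqref{eqc2} for $\equiv_a$. By \eqref{eqB},
\begin{equation}\label{eqBa}
B^{\pm}(t)\equiv_a P_{i\pm1}(t)\varphi_a^{\pm1}.
\end{equation}
Since $(s-x_a)\varphi_a^{\pm1}(P_i(s))=(s-x_a\mp1)P_i(s)$, both sides of
\eqref{eqc1} are congruent to
$(s-x_a\mp1)P_i(s)P_{i\pm1}(t)\varphi_a^{\pm1}$. Next, take \eqref{eqBa}
with the opposite sign, replace $t$ by $t\pm1$ and multiply by
$\varphi_a^{\pm1}$ on the left. As
$\varphi_a^{\pm1}\circ(t\pm1-x_a)=(t-x_a)\circ\varphi_a^{\pm1}$, we get
\[
\varphi_a^{\pm1}B^{\mp}(t\pm1)\equiv_a P_{i\mp1}(t\pm1).
\]
Together with \eqref{eqBa}, this gives \eqref{eqc2} for $\equiv_a$.

Now let $Y\in U[t]$ be the difference of the two sides of \eqref{eqc1} or
of \eqref{eqc2}. Since $P_i$ is monic, $Y=P_iY_1+Y_0$ with
$Y_0,Y_1\in U[t]$ and $\deg Y_0<\lambda_i$. Then $Y_0\equiv_a0$ for all
$a\in I^{(i)}$. Write $Y_0=\sum_z c_z(t)\varphi^z$ with
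$c_z\in\Omega[t]$. Each $c_z$ has degree less than $\lambda_i$ and has the
$\lambda_i$ distinct roots $x_a$. Hence $Y_0=0$.
\end{proof}

\subsection{Moving eigenvectors}\label{s3.2}

Call $\pu\in\C^I$ {\em separated} if $\pu_a-\pu_b\notin\Z$ for all
$a\in I^{(i)}$, $b\in I^{(i+1)}$ and $1\le i<k$. Nothing is required of
two entries in the same row. Shifts by $\Lambda$ preserve this property.

\begin{proposition}\label{propmove}
Let $\pu$ be separated. If a $U$-module has an eigenvector of weight
$\pu$, then it has an eigenvector of weight $\pu+z$ for every
$z\in\Lambda$.
\end{proposition}

\begin{proof}
It suffices to treat $z=\pm e_a$, where $a\in I^{(i)}$ and $i<k$. Let $n$
be an eigenvector of weight $\pu$. Put
\[
c=\pu_a,\qquad p_j(t)=\prod_{b\in I^{(j)}}(t-\pu_b),\qquad p_0(t)=1,
\qquad n'=nB^{\pm}(c).
\]
Since $nP_i(c)=0$, the congruences of Lemma~\ref{lemcong} become
equalities when we set $t=c$ and apply them to $n$. From \eqref{eqc2} we
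obtain
\[
n'B^{\mp}(c\pm1)=p_{i\pm1}(c)\,p_{i\mp1}(c\pm1)\,n.
\]
The scalar is non-zero because $\pu$ is separated, so $n'\ne0$. From
\eqref{eqc1} we obtain
\[
n'P_i(s)=\frac{s-c\mp1}{s-c}\,p_i(s)\,n'\qquad\text{for all }s\ne c.
\]
For $j\neq i$, the element $P_j(s)$ commutes with $B^{\pm}(c)$, so
$n'P_j(s)=p_j(s)n'$. The elements $P_j(s)$ with $1\le j\le k$ and $s\ne c$
generate $\Gamma$. Hence $n'$ is an eigenvector of weight $\pu\pm e_a$.
\end{proof}

\section{Singular Gelfand-Zeitlin modules}\label{s4}

\subsection{The base point}\label{s4.1}

As in \cite{EMV}, fix $\pv\in\C^I$ whose stabilizer $W$ in $\underline{G}$
satisfies two conditions:
\begin{itemize}
\item $W$ contains the stabilizer in $\underline{G}$ of every point of
$\pv+\Lambda$;
\item each $W$-orbit in $I$ consists of consecutive elements of a row.
\end{itemize}
Suppose that $a,b\in\underline{I}$ lie in one row and
$\pv_a-\pv_b\in\Z$. Then swapping $a$ and $b$ fixes a point of
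$\pv+\Lambda$, so $\pv_a=\pv_b$. Consequently, for $g\in\underline{G}$ and
$z,z'\in\Lambda$,
\begin{equation}\label{eqorb}
g(\pv+z)=\pv+z'\quad\Longleftrightarrow\quad g\in W\text{ and }gz=z'.
\end{equation}

The group $W$ is the product of the symmetric groups of its orbits in $I$.
Its simple reflections are the transpositions
$((i,j),(i,j+1))$ which it contains. Let $\ell$ be the length function,
$w_0$ the longest element and $d=\ell(w_0)$.

Let $\Lambda^+$ be the set of $z\in\Lambda$ whose entries weakly decrease
along each $W$-orbit in $I$. It contains one element of each $W$-orbit in
$\Lambda$. All points of $\pv+\Lambda$ have the same $k$-th row, so
\eqref{eqorb} shows that the characters $\chi_{\pv+z}$, $z\in\Lambda^+$,
are pairwise distinct. For $z\in\Lambda^+$, the stabilizer $W_z$ of $z$ in
$W$ is generated by simple reflections. Let $X_z$ be the set of elements
$w\in W$ which have minimal length in $wW_z$. Then $|X_z|=|Wz|$.

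\subsection{Divided difference operators}\label{s4.2}

For a simple reflection $\sigma=((i,j),(i,j+1))$, put
$\partial_{\sigma}=(x_{(i,j)}-x_{(i,j+1)})^{-1}(1-\sigma)$. This operator
preserves $R$. Let $\Delta$ be the product of all $x_{(i,j)}-x_{(i,j')}$
such that $j<j'$ and $(i,j)$, $(i,j')$ lie in one $W$-orbit. We use the
following classical facts, see \cite[Chapter~II]{Mac} or \cite{BGG,De}.
The product $\partial_w=\partial_{\sigma_1}\cdots\partial_{\sigma_l}$ is
the same for all reduced expressions $w=\sigma_1\cdots\sigma_l$, and
\begin{equation}\label{eqdd}
\partial_w\partial_{w'}=
\begin{cases}
\partial_{ww'},&\ell(ww')=\ell(w)+\ell(w');\\
0,&\text{otherwise};
\end{cases}
\qquad\qquad \partial_{w_0}(\Delta)=|W|.
\end{equation}

Grade $R$ by the degree in the variables $x_a-\pv_a$. Since $W$ fixes
$\pv$, the polynomial $\Delta$ is homogeneous of degree $d$ and the
operator $\partial_w$ is homogeneous of degree $-\ell(w)$. The Schubert
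polynomials $\mathfrak{S}_w=|W|^{-1}\partial_{w^{-1}w_0}(\Delta)$ satisfy
\begin{equation}\label{eqschubert}
\ev_{\pv}\big(\partial_{w'}(\mathfrak{S}_w)\big)=\delta_{w,w'}.
\end{equation}
Indeed, $\mathfrak{S}_w$ is homogeneous of degree $\ell(w)$, so we may
assume $\ell(w')=\ell(w)$. Then, by \eqref{eqdd}, the operator
$\partial_{w'}\partial_{w^{-1}w_0}$ equals $\partial_{w_0}$ if $w'=w$ and
is zero otherwise.

Moreover, $\mathfrak{S}_w$ is $W_z$-invariant for $w\in X_z$. Indeed, if
$\sigma\in W_z$ is a simple reflection, then $\ell(w\sigma)>\ell(w)$.
Hence $\ell(\sigma w^{-1}w_0)<\ell(w^{-1}w_0)$, and
$\partial_{\sigma}(\mathfrak{S}_w)=0$ by \eqref{eqdd}.

\subsection{Construction of the modules}\label{s4.3}

For $z\in\Lambda^+$ and $w\in W$, define
\[
\beta_{z,w}=\ev_{\pv}\circ\partial_w\circ\varphi^z\in\Gamma^*.
\]
Let $M_{\pv}$ be the span of all these functionals, and let $\mathbf{B}$
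be the family of those with $w\in X_z$. These are the objects of
\cite[Theorem~10]{EMV}, where our $\varphi^z$ and $\pv+z$ are denoted by
$\xi_j$ and $\mathtt{u}_j$.

Say that two polynomials {\em agree at} a point if their Taylor expansions
at this point coincide in all degrees up to $d$. By homogeneity of
$\partial_w$, the map $\ev_{\pv}\circ\partial_w\circ\varphi^z$ takes the
same value on polynomials which agree at $\pv+z$. In particular,
\begin{equation}\label{eqweight}
\beta_{z,w}\cdot(\ker\chi_{\pv+z})^{d+1}=0.
\end{equation}
For a finite set $Z\subset\Lambda^+$, put
$A_Z=\{(z,w):z\in Z,\ w\in X_z\}$.

\begin{lemma}\label{lemdual}
There are $f_{\alpha}\in\Gamma$, $\alpha\in A_Z$, such that
$\beta_{\alpha'}(f_{\alpha})=\delta_{\alpha,\alpha'}$ for all
$\alpha,\alpha'\in A_Z$.
\end{lemma}

\begin{proof}
Let $\alpha=(z,w)$. The polynomial $q=\varphi^{-z}(\mathfrak{S}_w)$ is
$W_z$-invariant and lies in $\C[x_a:a\in\underline{I}]$. All points of the
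finite set $\underline{G}(\pv+Z)$ have the same $k$-th row. So the Chinese
remainder theorem gives $p\in\C[x_a:a\in\underline{I}]$ which agrees with
$q$ at $\pv+z$ and with $0$ at the other points of this set. Put
\[
f_{\alpha}=\frac{1}{|W_z|}\sum_{g\in\underline{G}}g(p)\in\Gamma.
\]
Let $z'\in Z$. By \eqref{eqorb}, the polynomial $g(p)$ agrees with $0$ at
$\pv+z'$ unless $z'=z$ and $g\in W_z$, in which case it agrees there with
$g(q)=q$. Thus $f_{\alpha}$ agrees with $q$ at $\pv+z$ and with $0$ at
$\pv+z'$ for $z'\ne z$. It remains to apply \eqref{eqschubert}.
\end{proof}

\begin{theorem}\label{thmbasis}
The space $M_{\pv}$ is a $U$-submodule of $\Gamma^*$ with basis
$\mathbf{B}$. Furthermore,
$M_{\pv}=\bigoplus_{z\in\Lambda^+}M_{\pv}(\pv+z)$ and
$\dim M_{\pv}(\pv+z)=|Wz|$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemdual}, the family $\mathbf{B}$ is linearly independent.
Put
\[
\mathcal{D}=\{D\in\mathcal{S}:D(\Gamma)\subset R\},\qquad
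M=\{\ev_{\pv}\circ D:D\in\mathcal{D}\}\subset\Gamma^*.
\]
Lemma~\ref{leminv} gives $\mathcal{D}U\subset\mathcal{D}$, so $M$ is a
$U$-submodule of $\Gamma^*$. We show that
$M_{\pv}\subset M\subset\mathrm{span}\,\mathbf{B}$. This proves the first
assertion, and the second then follows from \eqref{eqweight}, since the
characters $\chi_{\pv+z}$ are distinct.

Let $z\in\Lambda^+$ and $w\in W$. Write $\partial_w=\sum_{g\in W}r_g\,g$
with $r_g\in\Omega$. On $\Gamma$ we have $g\varphi^z=\varphi^{gz}$, so
$\partial_w\varphi^z$ coincides on $\Gamma$ with
\[
D_{z,w}=\sum_{g\in W}r_g\,\varphi^{gz}\in\mathcal{S}.
\]
Hence $D_{z,w}\in\mathcal{D}$ and
$\beta_{z,w}=\ev_{\pv}\circ D_{z,w}\in M$.

Now let $D\in\mathcal{D}$. Choose a finite $Z\subset\Lambda^+$ such that
$D$ lies in $\mathcal{S}_Z=\bigoplus_{y\in WZ}\Omega\,\varphi^y$. This
left $\Omega$-vector space has dimension $|WZ|=|A_Z|$ and contains all
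$D_{\alpha}$, $\alpha\in A_Z$. By Lemma~\ref{lemdual}, the polynomial
matrix
\[
Q=\big(D_{\alpha}(f_{\alpha'})\big)_{\alpha,\alpha'\in A_Z}
\]
evaluates to the identity matrix at $\pv$. In particular, $\det Q\neq0$.
So the $D_{\alpha}$ are linearly independent over $\Omega$ and therefore
form a basis of $\mathcal{S}_Z$. Write
$D=\sum_{\alpha}c_{\alpha}D_{\alpha}$ with $c_{\alpha}\in\Omega$. Applying
this equality to all $f_{\alpha'}$, we get a linear system for the
$c_{\alpha}$ with matrix $Q$ and with right hand sides
$D(f_{\alpha'})\in R$. By Cramer's rule, $c_{\alpha}\in(\det Q)^{-1}R$.
Thus each $c_{\alpha}$ is regular at $\pv$, and
\begin{equation}\label{eqexpand}
\ev_{\pv}\circ D=\sum_{\alpha\in A_Z}c_{\alpha}(\pv)\,\beta_{\alpha}.
\end{equation}
Hence $M\subset\mathrm{span}\,\mathbf{B}$.
\end{proof}

\subsection{A sufficient condition for simplicity}\label{s4.4}

The {\em canonical module} $L_{\pv}$ of \cite{EMV} is the simple top of
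the submodule $\chi_{\pv}U$ of $\Gamma^*$.

\begin{theorem}\label{thmsimple}
Let $\pv$ be as in Subsection~\ref{s4.1}. If $\pv$ is separated, then
$M_{\pv}$ is simple and $M_{\pv}\cong L_{\pv}$.
\end{theorem}

\begin{proof}
Suppose that $N$ is a non-zero proper submodule of $M_{\pv}$. By
Theorem~\ref{thmbasis}, both $N$ and $M_{\pv}/N$ are direct sums of finite
dimensional weight spaces with weights in $\pv+\Lambda$. So each of them
has an eigenvector with weight in $\pv+\Lambda$. By
Proposition~\ref{propmove}, each of them has an eigenvector of weight
$\pv$. Hence
\[
\dim M_{\pv}(\pv)=\dim N(\pv)+\dim(M_{\pv}/N)(\pv)\ge2.
\]
But $\dim M_{\pv}(\pv)=1$, by Theorem~\ref{thmbasis} with $z=0$. Therefore
$M_{\pv}$ is simple. As it contains $\beta_{0,1}=\chi_{\pv}$, it equals
$\chi_{\pv}U$, and so $M_{\pv}\cong L_{\pv}$.
\end{proof}

\subsection{Necessity of the condition}\label{s4.5}

Formula \eqref{eqexpand} also yields the converse. For $1$-singular
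$\mathfrak{gl}_n$-modules, see \cite{GR}.

\begin{proposition}\label{propconverse}
If $\pv$ is not separated, then $M_{\pv}$ is not simple.
\end{proposition}

\begin{proof}
Choose $a\in I^{(i)}$ and $b\in I^{(i+1)}$ with $r=\pv_b-\pv_a\in\Z$. Put
$h=x_a-x_b+r$, so that $h(\pv)=0$, and let $\mathcal{O}$ be the
localization of $R$ at the prime ideal $(h)$. Let $\mathcal{J}$ be the
space of all $\sum_y c_y\varphi^y\in\mathcal{S}$ such that
$c_y\in\mathcal{O}$ for all $y$, and $c_y\in h\mathcal{O}$ whenever
$y_a-y_b>r$.

We claim that $\mathcal{J}U\subset\mathcal{J}$. All shifts of the
denominators of the generators are prime to $h$. Multiplication by a
summand of a generator takes a term with $y_a-y_b\le r$ to a term with
$y_a-y_b>r$ only if $y_a-y_b=r$ and the summand involves $\varphi_a$ or
$\varphi_b^{-1}$. The numerator of such a summand is divisible by
$x_a-x_b$, and $\varphi^y(x_a-x_b)=h$. This proves the claim.

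Let $\varepsilon$ be the sum of the $e_{a'}$ over $a'\in Wa$. The vectors
$z=r\varepsilon$ and $z'=(r+1)\varepsilon$ are fixed by $W$ and lie in
$\Lambda^+$. For $u\in U$, we have
$\varphi^zu\in\mathcal{J}\cap\mathcal{D}$. Expand
$\varphi^zu=\sum_{\alpha}c_{\alpha}D_{\alpha}$ as in the proof of
Theorem~\ref{thmbasis}, with $z'\in Z$. The only $D_{\alpha}$ which
involves $\varphi^{z'}$ is $D_{z',1}=\varphi^{z'}$, so
$c_{z',1}\in h\mathcal{O}$. This function is also regular at $\pv$. In
lowest terms, its numerator is thus divisible by $h$ and its denominator
does not vanish at $\pv$. Hence $c_{z',1}(\pv)=0$. By \eqref{eqexpand},
the non-zero submodule $\beta_{z,1}U$ does not contain $\beta_{z',1}$.
\end{proof}

\end{document}
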